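\documentclass[12pt]{article}
\title{Dp-finite expansions of the real field: from the canonical
  topology to o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem-star}{Theorem}
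\newtheorem*{question-star}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{claimproof}[1][\proofname]{\proof[#1]}{\endproof}

\begin{document}
\maketitle

\begin{abstract}
  We show that an expansion of the real field has finite dp-rank if
  and only if it is o-minimal.  More generally, an expansion of an
  archimedean ordered field has finite dp-rank if and only if its
  theory is weakly o-minimal.  Both statements were known in rank 1.
  The proof uses Johnson's heavy sets and infinitesimals.  The
  completion of the canonical topology is a finite-dimensional real
  algebra, and a nilpotent element of this algebra would give a
  definable subfield of infinite index.  Hence the canonical topology
  is the order topology.  From this, we deduce that all infinite
  definable sets have full rank and non-empty interior.
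\end{abstract}

\section{Introduction}
O-minimal structures have dp-rank 1 \cite{DGL}.  On the real line
there is a converse, due to Simon \cite{Simon}: a dp-minimal expansion
of $(\Rr,+,<)$ is o-minimal.  Simon and Walsberg \cite{SW} extended
this to divisible archimedean ordered groups, with weak o-minimality
as the conclusion.  For groups, these results stop at rank 1, because
$(\Rr,+,<,\Qq)$ has dp-rank 2 \cite{DG}.  This leaves the following
problem about fields.
\begin{question-star}
  Is there an expansion of $(\Rr,+,\cdot)$ that has finite dp-rank but
  is not o-minimal?
\end{question-star}
Dolich and Goodrick \cite{DG} showed that such a structure has
o-minimal open core.  An example would therefore define a set that is
dense and codense in an interval.  Sets of this kind can occur in
strongly dependent expansions of the real field \cite{BV}, though the
known examples have infinite rank.  Johnson's classification of
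dp-finite fields \cite{J6} determines the underlying field, and does
not exclude such sets.  As far as we know, the question was open
already in rank 2.  We answer it in all ranks.
\begin{theorem-star}
  Every expansion of $(\Rr,+,\cdot)$ of finite dp-rank is o-minimal.
\end{theorem-star}
This is a special case of the following.
\begin{theorem-star}
  Let $K$ be an expansion of an archimedean ordered field.  Then $K$
  has finite dp-rank if and only if the theory of $K$ is weakly
  o-minimal.
\end{theorem-star}
In particular, the dp-rank of such a structure is 1 or infinite.  We
also obtain a combinatorial characterization of o-minimality, in terms
of VC-density (Corollary~\ref{cor:real}).

\subsection{The canonical topology}
Let $K$ be an unstable field of dp-rank $n < \infty$.  Call a
definable set $X \subseteq K$ \emph{heavy} if it has rank $n$.
Johnson \cite{J1,J2} showed that the sets $X - X$, for heavy $X$, are
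the basic neighborhoods of 0 in a field topology, the \emph{canonical
topology}.  The key step in \cite{J2} is a weak form of interior:
every heavy set contains all full-rank infinitesimal perturbations of
some point.

This suggests a strategy for proving o-minimality.  The first task is
to identify the topology.
\begin{theorem-star}
  On a dp-finite expansion of an archimedean ordered field, the
  canonical topology is the order topology.
\end{theorem-star}
There is a real obstruction here.  On a valued field, the canonical
topology can be strictly finer than the valuation topology, because it
also controls a derivation (see \cite{J2}, \S 10.3 and \cite{J4}).  A
derivation shows up as a nilpotent element in the ring of bounded
elements modulo infinitesimals.  In the archimedean case, we show that
a nilpotent element would make the constant field of a non-zero
derivation externally definable.  This is impossible in finite rank.

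\subsection{Light sets}
Once the topology is known, each heavy set contains an interval, up to
a set of smaller rank.  The second task is to get rid of the error
term.
\begin{theorem-star}
  In a dp-finite expansion of an archimedean ordered field, every
  infinite definable subset of the field is heavy.
\end{theorem-star}
We show that a definable function on a heavy set has a heavy fiber or
a heavy image, and apply this to the coordinate configurations of
\cite{J1}.

Besides Johnson's work, we borrow three ideas.  The use of injective
linear forms in Lemma~\ref{lem:linear} goes back to \cite{DG}.  The
standard part structure of \S\ref{sec:standard} is the one studied by
Walsberg \cite{Walsberg}.  Finally, the idea of recovering linear
structure by differentiating ring operations is familiar from
o-minimality \cite{OPP}.

\subsection{Notation and conventions}
Fields may carry extra structure, and ``definable'' allows parameters.
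``Interval'' means a non-empty bounded open interval.  A theory is
\emph{weakly o-minimal} if, in each model, every unary definable set
is a finite union of convex sets.

We use the standard properties of dp-rank \cite{KOU,Guide}.  It is
positive exactly on infinite sets, and is additive on products.  The
rank of a finite union is the maximum of the ranks.  Definable images
do not increase rank, and definable injections preserve it.

We write $\Kk$ for a monster model extending $K$.  A $K$-definable set
$X$ is identified with its set of $\Kk$-points, and $X(K)$ denotes its
set of $K$-points.

\section{Two preliminary remarks}

\subsection{Linear forms}
\begin{lemma}\label{lem:linear}
  Let $F$ be an infinite field, interpretable in some structure, with
  $\dpr(F) \le n < \infty$.
  \begin{enumerate}
  \item If $X \subseteq F$ is infinite and definable, then the
    subfield generated by $X$ has index at most $n$ in $F$.
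  \item In a definable family of subsets of $F$, the finite members
    have bounded size.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $X$ is infinite, then $\dpr(X^{n+1}) > n$.  So no linear form
  $t_0x_0 + \cdots + t_nx_n$ is injective on $X^{n+1}$.  This gives
  the first point.

  If $X$ is finite, then some linear form is injective on $X^{n+1}$,
  because $F^{n+1}$ is not a finite union of hyperplanes.  Suppose a
  definable family has arbitrarily large finite members.  In an
  elementary extension, it has an infinite member admitting an
  injective linear form, a contradiction.
\end{proof}

\subsection{The standard part structure}\label{sec:standard}
Let $M^{\Sh}$ denote the expansion of a structure $M$ by all
externally definable sets.
\begin{fact}[Shelah; see \cite{Guide}, Proposition~3.23]\label{fact:sh}
  If $M$ is NIP, then every set definable in $M^{\Sh}$ is externally
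  definable in $M$.
\end{fact}
It follows that $M^{\Sh}$ has the same dp-rank as $M$ (compare
\cite{OU}).  Indeed, each finite part of an ict-pattern in $M^{\Sh}$
is part of an ict-pattern in an elementary extension of $M$, for a
fixed list of formulas with extra parameters.

The \emph{open core} of an expansion of $(\Rr,<)$ is the reduct
generated by its definable open sets.
\begin{fact}[Miller and Speissegger \cite{MS}]\label{fact:ms}
  Suppose that, in some expansion of $(\Rr,<)$, every definable subset
  of $\Rr$ is finite or uncountable.  Then the open core is o-minimal.
\end{fact}

From now until Theorem~\ref{thm:main}, $K$ is an expansion of an
archimedean ordered field, and $\dpr(K) = n < \infty$.  We view $K$ as
an ordered subfield of $\Rr$.  We also assume
\begin{equation}\label{eq:max}
  \text{every externally definable subset of $K^d$ is definable, for all $d$.}
\end{equation}
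This can always be arranged by expanding $K$.  By Zorn's lemma there
is a maximal expansion of dp-rank $n$, and it must coincide with its
own Shelah expansion.

Let $\Oo$ be the convex hull of $K$ in $\Kk$, and let $\mm$ be its
maximal ideal.  The standard part map $\st : \Oo \to \Rr$ is onto,
with kernel $\mm$.  If $X \subseteq \Kk$ is $K$-definable, then
$\st(X \cap \Oo)$ is the closure of $X(K)$ in $\Rr$.

Both $\Oo$ and $\mm$ are convex, hence externally definable.  So the
field $\Rr$ is interpretable in $\Kk^{\Sh}$, and has dp-rank at most
$n$.  Let $\RR$ be the expansion of $(\Rr,+,\cdot,<)$ by all relations
definable in $\Kk^{\Sh}$.
\begin{lemma}\label{lem:standard}
  ~
  \begin{enumerate}
  \item The open core of $\RR$ is o-minimal.
  \item If $Y \subseteq \Kk^d$ is definable in $\Kk^{\Sh}$, then $Y
    \cap K^d$ is definable in $K$.  In particular, if $Z \subseteq
    \Rr^d$ is definable in $\RR$, then $Z \cap K^d$ is definable in
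    $K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A countable subfield of $\Rr$ has infinite index.  So the first
  point follows from Lemma~\ref{lem:linear} and Fact~\ref{fact:ms}.
  For the second, $Y$ is externally definable in $\Kk$ by
  Fact~\ref{fact:sh}.  Then $Y \cap K^d$ is externally definable in
  $K$, and (\ref{eq:max}) applies.  For the last assertion, take $Y =
  \st^{-1}(Z)$.
\end{proof}

\section{Heavy sets and infinitesimals}
We collect the results of Johnson that we need.  They apply to $K$
because ordered fields are unstable.

A definable set $X \subseteq \Kk$ is \emph{heavy} if $\dpr(X) = n$,
and \emph{light} otherwise.  Finite unions of light sets are light.
Intervals are heavy, since $\Kk$ is covered by finitely many definable
images of any interval.  An infinite definable set is
\emph{quasi-minimal} if all its infinite definable subsets have the
same dp-rank.
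\begin{fact}[\cite{J2}, Theorem~5.9; see \cite{J1}, \S 4]\label{fact:heavy}
  ~
  \begin{enumerate}
  \item\label{h1} If $\{X_b\}$ is a $K$-definable family of subsets of
    $\Kk$, then $\{b : X_b \text{ is heavy}\}$ is $K$-definable.
  \item\label{h2} There are quasi-minimal sets $Q_1,\ldots,Q_m
    \subseteq \Kk$ with $\sum_i \dpr(Q_i) = n$, and a definable set $P
    \subseteq Q_1 \times \cdots \times Q_m$, such that the map $P \to
    \Kk$, $\vec{x} \mapsto \sum_i x_i$, has finite fibers and heavy
    image.
  \end{enumerate}
\end{fact}
The data in (\ref{h2}) form a \emph{critical coordinate
configuration}.  For a small model $K'$, the group of
\emph{$K'$-infinitesimals} is
\begin{equation*}
  I_{K'} = \bigcap \{X - X : X \text{ is heavy and $K'$-definable}\}.
\end{equation*}
\begin{fact}[\cite{J2}, Proposition~5.6 and Theorem~5.9]\label{fact:near}
  Let $K'$ be a small model over which some critical coordinate
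  configuration is defined.  For each heavy $K'$-definable $X$, there
  is $a \in K'$ such that $a + \delta \in X$ for all $\delta \in
  I_{K'}$ with $\dpr(\delta/K') = n$.
\end{fact}

Let $\tau$ be the canonical topology on $K$.  It is a Hausdorff,
non-discrete field topology (\cite{J2}, Corollary~5.15).  It is also
definable and locally bounded (\cite{J5}; see \cite{J6}, Fact~1.7).
Fix a $K$-definable set $U$ such that $U(K)$ is a bounded neighborhood
of 0.  Then the sets $cU(K)$, for $c \in K^\times$, form a
neighborhood basis of 0, and every bounded set lies in one of them.
Put
\begin{equation*}
  R = \bigcup_{c \in K^\times} cU, \qquad
  I = \bigcap_{c \in K^\times} cU = I_K.
\end{equation*}
Then $R$ is a $K$-subalgebra of $\Kk$, and $I$ is an ideal of $R$.
The union and intersection are directed, and involve uniformly
definable sets.  Hence $R$ and $I$ are externally definable, as in
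\cite{Translating}.

\begin{fact}[\cite{J6}]\label{fact:ring}
  ~
  \begin{enumerate}
  \item\label{r1} The topology $\tau$ is at least as fine as the order
    topology.  Thus $I \subseteq \mm$ and $R \subseteq \Oo$.
  \item\label{r2} There is $w < \omega$ such that among any $w+1$
    elements of $\Kk$, one is an $R$-linear combination of the others.
  \item\label{r3} $\Oo$ is integral over $R$.
  \end{enumerate}
\end{fact}
Here is how these statements follow from \cite{J6}.  By Theorem~1.5
and Fact~1.7 there, $\tau$ has finite weight, and its only
V-topological coarsening is the unique definable V-topology.  In our
case this is the order topology.  Point (\ref{r2}) is then
Proposition~2.3 there, and point (\ref{r3}) is
Proposition~2.10.\footnote{These propositions are stated in a monster
  model of a richer language.  This makes no difference: by
  compactness, each assertion amounts to first-order properties of the
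  ordered field $K$ and the set $U(K)$.}

\section{The completion of the canonical topology}\label{sec:completion}
Let $\nn = R \cap \mm$, so that $I \subseteq \nn$.
\begin{lemma}\label{lem:open}
  If $V \subseteq R$ is a $K$-definable $\tau$-neighborhood of 0, then
  $\st(V)$ contains an interval around 0.  Consequently $R/\nn \cong
  \Rr$.
\end{lemma}
\begin{proof}
  Take a $K$-definable neighborhood $V' \subseteq V$ of 0 with $V' -
  V' \subseteq V$.  The set $\st(V')$ is closed, infinite, and
  definable in $\RR$.  By Lemma~\ref{lem:standard} it contains an
  interval, so $\st(V)$ contains an interval around 0.  Then $\st(R)$
  is a subring of $\Rr$ with non-empty interior, and must equal $\Rr$.
\end{proof}

\begin{lemma}\label{lem:nil}
  There is $N < \omega$ such that $\nn^N \subseteq I$.
\end{lemma}
\begin{proof}
  Every element of $[-1,1] \subseteq \Kk$ is integral over $R$.  As
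  $R$ is a small union of definable sets, compactness gives a single
  $N$ such that every such element is a root of a monic polynomial of
  degree $N$ over $R$.

  Let $x \in \nn$.  Each $cU$ contains a non-zero element of $K$, and
  this element exceeds $x$ in absolute value.  By saturation, there is
  $\delta \in I$ with $|\delta| > |x|$.  An integral equation for
  $x/\delta$ gives
  \begin{equation*}
    x^N = \sum_{i < N} r_i \delta^{N-i} x^i \qquad (r_i \in R).
  \end{equation*}
  So $x^N \in I$.  For $x_1,\ldots,x_N \in \nn$, we conclude that
  \begin{equation*}
    N! \cdot x_1 \cdots x_N = \sum_{S \subseteq \{1,\ldots,N\}}
    (-1)^{N - |S|} \Big( \sum_{i \in S} x_i \Big)^N \in I.
  \end{equation*}
  Finally, $N!$ is a unit in $R$.
\end{proof}

\begin{lemma}\label{lem:total}
  The set $U(K)$ is totally bounded in $(K,\tau)$.
\end{lemma}
\begin{proof}
  Each quotient $(\nn^j + I)/(\nn^{j+1} + I)$ is a vector space over
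  $R/\nn \cong \Rr$.  Its dimension is at most $w$, by
  Fact~\ref{fact:ring}.\ref{r2}.  By Lemma~\ref{lem:nil}, it follows
  that $|R/I| = 2^{\aleph_0}$.

  Suppose that $U(K)$ is not covered by finitely many translates of
  some $cU(K)$.  Then there are $x_0,x_1,\ldots \in U(K)$ with $x_j -
  x_i \notin cU$ for $i < j$.  By saturation, $U$ contains such a
  sequence of length $(2^{\aleph_0})^+$.  Its terms are distinct
  modulo $I$, a contradiction.
\end{proof}

Let $A$ be the completion of $(K,\tau)$.  This is a commutative
topological ring, and is locally compact by Lemma~\ref{lem:total}.
The same lemma shows that for $x \in R$, the $K$-points of the sets in
the type of $x$ over $K$ generate a Cauchy filter.  Let $\pi(x) \in A$
be its limit.  Then
\begin{equation*}
  \pi : R \to A
\end{equation*}
is a ring homomorphism with kernel $I$.  By saturation, if $X
\subseteq R$ is $K$-definable, then $\pi(X)$ is the closure of $X(K)$
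in $A$, which is compact.  In particular $\pi$ is onto.

The inclusion $K \subseteq \Rr$ extends to a continuous homomorphism
$r : A \to \Rr$, and $r \circ \pi = \st$ on $R$.  Let $\fa = \pi(\nn)$
be the kernel of $r$.

\begin{proposition}\label{prop:algebra}
  As a topological ring, $A$ is a finite-dimensional real algebra.
  Moreover $A = \Rr \oplus \fa$, and $\fa$ is nilpotent.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:open}, the map $r$ is open.  So $A/\fa \cong \Rr$
  as topological rings.  By Lemma~\ref{lem:nil}, $\fa^N = 0$.
  Consider the closed ideals
  \begin{equation*}
    A_j = \{a \in A : \fa^j a = 0\}, \qquad
    0 = A_0 \subseteq A_1 \subseteq \cdots \subseteq A_N = A.
  \end{equation*}
  Each $A_{j+1}/A_j$ is a locally compact Hausdorff topological vector
  space over $A/\fa \cong \Rr$.  Hence it is a Euclidean space.  In a
  locally compact abelian group, a closed subgroup isomorphic to a
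  Euclidean space is a topological direct factor.  By induction,
  $(A,+)$ is a Euclidean space.  Multiplication is continuous and
  biadditive, hence $\Rr$-bilinear.  For the same reason $r$ is
  $\Rr$-linear, and so $A = \Rr \oplus \fa$.
\end{proof}

\section{No room for nilpotents}\label{sec:nil}
Our goal is to show that $\fa = 0$.  Suppose otherwise.  Then $\fa \ne
\fa^2$, so there is a real hyperplane $\fb$ in $\fa$ containing
$\fa^2$.  It is an ideal of $A$, and
\begin{equation*}
  B := A/\fb \cong \Rr[\varepsilon], \qquad \varepsilon^2 = 0.
\end{equation*}
We write elements of $B$ as $u + v\varepsilon$ with $u, v \in \Rr$,
and again write $r$ for the map $u + v\varepsilon \mapsto u$.

The ideal $\fb$ is finitely generated.  Therefore $\pi^{-1}(\fb)$ is
the sum of $I$ and a finitely generated ideal of $R$.  So the ring $B$
and the map $r : B \to \Rr$ are interpretable in $\Kk^{\Sh}$.  The map
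$\Rr \to B$ given by $y \mapsto y\varepsilon$ is definable as well,
since $y\varepsilon = b\varepsilon$ for any $b$ with $r(b) = y$.  What
is not evident is the definability of the coordinate $v$.

\begin{proposition}\label{prop:split}
  The subfield $\Rr \subseteq B$ is definable in $\Kk^{\Sh}$.
\end{proposition}
\begin{proof}
  In this proof, ``definable'' refers to $\Kk^{\Sh}$.  Let $C$ be the
  image of $cU$ in $B$, where $c \in K^\times$ is so large that $r(C)
  \supseteq [-2,2]$ (Lemma~\ref{lem:open}).  Then $C$ is compact and
  definable.  For $x \in [-2,2]$, let
  \begin{equation*}
    s(x) = \min \{y \in \Rr : x + y\varepsilon \in C\}, \qquad
    \sigma(x) = x + s(x)\varepsilon.
  \end{equation*}
  As $C$ is compact, $s$ is bounded and lower semicontinuous.

  We do not yet know that $s$ is definable.  However, $\sigma : [-2,2]
  \to B$ is definable.  Indeed, $\sigma(x)$ is the unique $b \in C$
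  such that $r(b) = x$ and $b + y\varepsilon \notin C$ for all $y <
  0$.

  \begin{claim}\label{claim:diff}
    The function $s$ is differentiable on some interval $J \subseteq
    (-2,2)$.
  \end{claim}
  \begin{claimproof}
    For $x, x' \in (-1,1)$, let
    \begin{equation}\label{eq:g}
      g(x,x') = s(x) + s(x') + s(-x-x').
    \end{equation}
    This function is definable, because
    \begin{equation*}
      g(x,x')\varepsilon = \sigma(x) + \sigma(x') + \sigma(-x-x').
    \end{equation*}
    It is also lower semicontinuous.  So the set of points strictly
    below its graph is open and definable, and $g$ is definable in the
    open core of $\RR$.  By Lemma~\ref{lem:standard} and $C^1$ cell
    decomposition \cite{vdD}, $g$ is $C^1$ on some box $J_1 \times
    J_2$.

    Take $\alpha < \beta$ in $J_2$, and integrate (\ref{eq:g}) with
    respect to $x'$.  For $x \in J_1$, we get
    \begin{equation*}
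      (\beta - \alpha) s(x) = \int_\alpha^\beta g(x,x')\,dx'
      - \int_\alpha^\beta s(t)\,dt - \int_{-x-\beta}^{-x-\alpha} s(t)\,dt.
    \end{equation*}
    As $s$ is bounded and Borel, the right side is locally Lipschitz
    in $x$.  So $s$ is differentiable at some point $x_1 \in J_1$.
    For each $x' \in J_2$, equation (\ref{eq:g}) now shows that $x
    \mapsto s(-x-x')$ is differentiable at $x_1$.  Take $J = -x_1 -
    J_2$.
  \end{claimproof}

  Fix a non-zero $x_0 \in J$, and let $\Omega = \{b \in B : r(b)x_0
  \in J\}$.
  \begin{claim}\label{claim:v}
    The function $u + v\varepsilon \mapsto v$ is definable on
    $\Omega$.
  \end{claim}
  \begin{claimproof}
    Let $b = u + v\varepsilon \in \Omega$.  For $x$ near $x_0$, define
    real numbers $\varphi_b(x)$ and $\psi_b(x)$ by
    \begin{align*}
      \varphi_b(x)\varepsilon &= b\sigma(x) - \sigma(ux) \\
      \psi_b(x)\varepsilon &= \sigma(x) + (b-1)\sigma(x_0) -
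      \sigma(x + (u-1)x_0).
    \end{align*}
    This makes sense because both right sides lie in the kernel of
    $r$.  As $u = r(b)$, these are definable functions of $(b,x)$.
    Explicitly,
    \begin{align*}
      \varphi_b(x) &= us(x) + vx - s(ux) \\
      \psi_b(x) &= s(x) - s(x + (u-1)x_0) + \gamma_b,
    \end{align*}
    where $\gamma_b$ does not depend on $x$.  Both $x_0$ and $ux_0$
    lie in $J$, so we may differentiate at $x_0$:
    \begin{align*}
      \varphi_b'(x_0) &= us'(x_0) + v - us'(ux_0) \\
      \psi_b'(x_0) &= s'(x_0) - s'(ux_0).
    \end{align*}
    Thus $v = \varphi_b'(x_0) - u\psi_b'(x_0)$, a definable function
    of $b$.
  \end{claimproof}

  By Claim~\ref{claim:v}, the set $\Lambda = \Omega \cap \Rr$ is a
  definable subset of $B$.  It is an interval in $\Rr$.  Therefore
  \begin{equation*}
    \Rr = \{(a_1 - a_2)(a_3 - a_4)^{-1} : a_1,\ldots,a_4 \in \Lambda,~
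    a_3 \ne a_4\}
  \end{equation*}
  is definable.
\end{proof}

\begin{theorem}\label{thm:order}
  The canonical topology on $K$ is the order topology.
\end{theorem}
\begin{proof}
  Continue to suppose that $\fa \ne 0$.  The homomorphism $K \to B$
  has dense image, and has the form
  \begin{equation*}
    x \mapsto x + (\partial x)\varepsilon
  \end{equation*}
  for a derivation $\partial : K \to \Rr$.  By density, $\partial \ne
  0$.

  The kernel $K_0$ of $\partial$ is an infinite subfield of $K$.  By
  Proposition~\ref{prop:split} and Lemma~\ref{lem:standard}, $K_0$ is
  definable in $K$.  By Lemma~\ref{lem:linear}, the extension $K/K_0$
  is finite.  But in characteristic 0, a derivation that vanishes on a
  field vanishes on its algebraic extensions.  So $\partial = 0$, a
  contradiction.

  Therefore $\fa = 0$, and $r : A \to \Rr$ is a homeomorphism.  As
  $\tau$ is induced by the embedding of $K$ into $A$, it is the order
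  topology.
\end{proof}

\begin{remark}
  Assumption (\ref{eq:max}) is not needed for the conclusion.  If $K$
  is expanded without raising its dp-rank, then heavy sets stay heavy,
  so the canonical topology can only become finer.  It is always at
  least as fine as the order topology.
\end{remark}

\section{Light sets are finite}\label{sec:light}

\subsection{Interior, up to light sets}
\begin{lemma}\label{lem:interior}
  If $X \subseteq \Kk$ is heavy, then $J \setminus X$ is light for
  some interval $J$.  If $X$ is $K$-definable, then $J$ can be chosen
  with endpoints in $K$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:order}, whenever $Y$ is heavy and $K$-definable,
  $Y - Y$ contains an interval around 0.  By
  Fact~\ref{fact:heavy}.\ref{h1}, this is expressed by first-order
  sentences, so it holds over every $K' \succeq K$.

  Choose a small $K' \succeq K$ defining $X$ and a critical coordinate
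  configuration.  Choose $\eta > 0$ below all positive elements of
  $K'$.  By the previous paragraph, $(-\eta,\eta) \subseteq I_{K'}$.
  Let $a$ be given by Fact~\ref{fact:near}, and let $J =
  (a-\eta,a+\eta)$.  If $J \setminus X$ were heavy, it would contain a
  point $a + \delta$ with $\dpr(\delta/K'\eta) = n$.  Then $\delta \in
  I_{K'}$ and $\dpr(\delta/K') = n$, contrary to the choice of $a$.

  The last assertion follows from Fact~\ref{fact:heavy}.\ref{h1} and
  $K \preceq \Kk$.
\end{proof}

\begin{lemma}\label{lem:union}
  Let $\{X_\eta\}_{\eta > 0}$ be a $K$-definable family of subsets of
  $\Kk$, increasing as $\eta$ decreases.  If $X_\eta$ is light for all
  positive $\eta \in K$, then $X = \bigcup_{\eta > 0} X_\eta$ is
  light.
\end{lemma}
\begin{proof}
  Otherwise, there is an ict-pattern of depth $n$ in $X$.  Fix its
  formulas.  A finite part of the pattern has finitely many witnesses,
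  and they all lie in a single $X_\eta$.  By compactness, some
  $X_\eta$ with $\eta \in \Kk$ has rank $n$.  By
  Fact~\ref{fact:heavy}.\ref{h1}, we can take $\eta \in K$, a
  contradiction.
\end{proof}

\subsection{Functions on heavy sets}
\begin{proposition}\label{prop:function}
  Let $W \subseteq \Kk$ be heavy, and let $f : W \to \Kk$ be
  definable.  Then $f$ has a heavy fiber or a heavy image.
\end{proposition}
\begin{proof}
  By Fact~\ref{fact:heavy}.\ref{h1}, the statement is first-order for
  each definable family of functions.  So we may assume $f$ is
  $K$-definable.  Applying the injection $x \mapsto x/(1+|x|)$ to the
  source and target, we may assume the graph of $f$ lies in
  $(-1,1)^2$.

  For a box $\Delta \subseteq \Kk^2$, let
  \begin{equation*}
    W[\Delta] = \{x \in W : (x,f(x)) \in \Delta\}.
  \end{equation*}
  Let $\Delta(p,\eta)$ be the open square with center $p$ and side
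  $2\eta$.  Let $Z \subseteq \Rr^2$ be the set of $z$ such that
  $W[\Delta]$ is heavy for every open box $\Delta$ with rational
  corners containing $z$.  Then $Z$ is closed.  For $p \in \Oo^2$,
  \begin{equation*}
    \st(p) \in Z \iff W[\Delta(p,\eta)] \text{ is heavy for all
      positive } \eta \notin \mm.
  \end{equation*}
  So $Z$ is definable in $\RR$, and hence in the open core.

  \begin{claim}\label{claim:thin}
    $Z$ has empty interior.
  \end{claim}
  \begin{claimproof}
    Suppose $Z$ contains a box $J \times J'$ with rational corners.
    Take a rational $q \in J'$.  The set $\{x \in W \cap J : f(x) >
    q\}$ is heavy.  By Lemma~\ref{lem:interior}, it contains all but a
    light subset of some interval $J_0 \subseteq J$, which we may take
    to have rational endpoints.  Therefore $\{x \in W \cap J_0 : f(x)
    < q\}$ is light.  But $Z$ contains a point of $J_0 \times
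    (-\infty,q)$, so this set is heavy.
  \end{claimproof}

  \begin{claim}\label{claim:most}
    There is a light $K$-definable set $E$ such that $(x,f(x)) \in Z$
    for all $x \in (W \setminus E)(K)$.
  \end{claim}
  \begin{claimproof}
    For $\eta > 0$, let $E_\eta$ be the set of $x \in W$ such that
    $W[\Delta((x,f(x)),\eta)]$ is light.  This is a $K$-definable
    family, increasing as $\eta$ decreases.

    Fix a positive $\eta \in K$.  The graph of $f$ over $E_\eta(K)$ is
    a bounded subset of $\Rr^2$.  So it is covered by finitely many
    squares $\Delta((x,f(x)),\eta)$ with $x \in E_\eta(K)$.  Thus
    $E_\eta$ is covered by finitely many light sets, and is light.  By
    Lemma~\ref{lem:union}, $E = \bigcup_{\eta > 0} E_\eta$ is light.
    If $x \in (W \setminus E)(K)$, then $(x,f(x)) \in Z$ by definition
    of $Z$.
  \end{claimproof}

  By Claim~\ref{claim:thin}, cell decomposition, and monotonicity in
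  the open core, $Z$ is a finite union of definable sets $Z_i$ of the
  following two kinds:
  \begin{itemize}
  \item $Z_i$ is contained in a horizontal line.
  \item $Z_i$ meets each horizontal line in at most one point.
  \end{itemize}
  By Lemma~\ref{lem:standard}, there are $K$-definable sets $W_i
  \subseteq W$ with
  \begin{equation*}
    W_i(K) = \{x \in W(K) : (x,f(x)) \in Z_i\}.
  \end{equation*}
  By Claim~\ref{claim:most}, they cover the heavy set $W \setminus E$.
  So some $W_i$ is heavy.  On $W_i$, the function $f$ is constant or
  injective.  In the first case $f$ has a heavy fiber, and in the
  second it has a heavy image.
\end{proof}

\begin{theorem}\label{thm:light}
  Every infinite definable set $X \subseteq \Kk$ is heavy, and
  contains an interval.
\end{theorem}
\begin{proof}
  Take $Q_1,\ldots,Q_m$ and $P$ as in Fact~\ref{fact:heavy}.\ref{h2}.
  \begin{claim}
    $m = 1$.
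  \end{claim}
  \begin{claimproof}
    Let $W$ be the image of $P$ under the sum map.  For $x \in W$, let
    $(f_1(x),\ldots,f_m(x))$ be the lexicographically least of the
    finitely many points of $P$ with sum $x$.  Suppose $m > 1$.  Then
    each $Q_i$ is light, because the ranks of the $Q_i$ are positive
    and add up to $n$.  So each $f_i$ has light image.  Applying
    Proposition~\ref{prop:function} successively to $f_1,\ldots,f_m$,
    we find a heavy set $W' \subseteq W$ on which every $f_i$ is
    constant.  But $x = \sum_i f_i(x)$, so $W'$ has only one point, a
    contradiction.
  \end{claimproof}
  Thus $Q = Q_1$ is heavy and quasi-minimal.  By
  Lemma~\ref{lem:interior}, there are $a$ and $\eta > 0$ such that
  $(a-2\eta,a+2\eta) \setminus Q$ is light.

  Take distinct $x_0,x_1,\ldots \in X$.  By saturation, there is
  $\lambda > 0$ with $|\lambda x_i| < \eta$ for all $i$.  For each
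  $i$, the set
  \begin{equation*}
    \{t \in (a-\eta,a+\eta) : \lambda x_i + t \notin Q\}
  \end{equation*}
  is light.  An interval is not a finite union of light sets.  By
  saturation, there is $t$ with $\lambda x_i + t \in Q$ for all $i$.
  Then $Q \cap (\lambda X + t)$ is infinite, hence heavy by
  quasi-minimality.  So $X$ is heavy.

  We have shown that light sets are finite.  By
  Lemma~\ref{lem:interior}, $X$ contains all but finitely many points
  of some interval, and therefore contains an interval.
\end{proof}

\subsection{Weak o-minimality}
We now drop the standing assumptions on $K$.
\begin{theorem}\label{thm:main}
  Let $K$ be an expansion of an archimedean ordered field.  The
  following are equivalent:
  \begin{enumerate}
  \item\label{m1} $K$ has finite dp-rank.
  \item\label{m2} $K$ is dp-minimal.
  \item\label{m3} The theory of $K$ is weakly o-minimal.
  \end{enumerate}
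\end{theorem}
\begin{proof}
  The implication (\ref{m3})$\implies$(\ref{m2}) is in \cite{DGL}, and
  (\ref{m2})$\implies$(\ref{m1}) is trivial.  Assume (\ref{m1}).
  Condition (\ref{m3}) passes to reducts containing the order, so we
  may expand $K$ and assume (\ref{eq:max}).

  Let $\{X_b\}$ be a $K$-definable family of subsets of $\Kk$.  The
  sets
  \begin{equation*}
    Y_b = \st(\Oo \cap X_b) \cap \st(\Oo \setminus X_b) \subseteq \Rr
  \end{equation*}
  form a definable family in $\Kk^{\Sh}$.  By Lemma~\ref{lem:linear},
  there is $k$ such that every finite $Y_b$ has at most $k$ elements.

  Suppose $b$ comes from $K$.  Then $Y_b$ is the intersection of the
  closures in $\Rr$ of $X_b(K)$ and $K \setminus X_b(K)$.  If $Y_b$
  were infinite, it would contain an interval, by
  Lemma~\ref{lem:standard}.  Then $X_b(K)$ would be dense and codense
  in an interval of $K$, contradicting Theorem~\ref{thm:light}.  So
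  $|Y_b| \le k$.

  Each connected component of $\Rr \setminus Y_b$ is covered by the
  two closures, which are disjoint there.  So it meets only one of
  them.  Hence $X_b(K)$ is a union of at most $2k+1$ convex sets.
  This bound is first-order and independent of $b$, so it holds in
  every model.
\end{proof}

\begin{corollary}\label{cor:real}
  For an expansion of $(\Rr,+,\cdot)$, the following are equivalent:
  \begin{enumerate}
  \item\label{c1} It is o-minimal.
  \item\label{c2} It has finite dp-rank.
  \item\label{c3} There is $d$ with the following property.  For every
    formula $\varphi(x;\vec{y})$, where $x$ is a single variable, the
    number of $\varphi$-types over $k$ parameter tuples is $O(k^d)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Convex subsets of $\Rr$ have endpoints in $\Rr \cup \{\pm\infty\}$.
  So Theorem~\ref{thm:main} gives (\ref{c2})$\implies$(\ref{c1}).  The
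  other implications are standard \cite{ADHMS}.  In an o-minimal
  structure, $k$ instances of $\varphi$ cut the line into $O(k)$
  pieces, so (\ref{c3}) holds with $d = 1$.  Finally, suppose there is
  an ict-pattern of depth $e$.  Code its formulas as instances of one
  formula.  Then $k$ columns yield $k^e$ types over $ek$ parameter
  tuples.  So (\ref{c3}) implies that the dp-rank is at most $d$.
\end{proof}

\section{Beyond the archimedean case}
The hypotheses of Theorem~\ref{thm:main} are sharp in three ways.
\begin{itemize}
\item Multiplication is needed, because $(\Rr,+,<,\Qq)$ has dp-rank 2
  \cite{DG}.
\item Finite rank cannot be weakened to strong dependence.  The real
  field with a dense transcendence basis is strongly dependent
  \cite{BV}, and is not o-minimal.
\item The archimedean property is needed.  The ordered field
  $\Rr((t))$ is dp-minimal \cite{JSW}, but its set of squares has
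  infinitely many convex components.
\end{itemize}
The last example has a definable convex valuation, so it is not
definably complete.  This suggests a first-order version of our
result.
\begin{conjecture}
  A definably complete expansion of an ordered field is o-minimal if
  it has finite dp-rank.
\end{conjecture}
We have proved this only for theories with an archimedean model.  The
main difficulty in general lies in
\S\ref{sec:completion}--\ref{sec:nil}.  The ring $R/I$ need not have
bounded size, and the residue field $\Oo/\mm$ need not be Dedekind
complete.  One would have to construct the section $\sigma$ of
Proposition~\ref{prop:split} using only definable cuts in $K$.

\begin{thebibliography}{99}

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell,
  D. Macpherson, and S. Starchenko.  Vapnik--Chervonenkis density in
  some theories without the independence property, I.  \emph{Trans.
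  Amer. Math. Soc.} 368, 2016.

\bibitem{BV} A. Berenstein and E. Vassiliev.  Geometric structures
  with a dense independent subset.  \emph{Selecta Math.} 22, 2016.

\bibitem{DG} A. Dolich and J. Goodrick.  Strong theories of ordered
  Abelian groups.  \emph{Fund. Math.} 236, 2017.

\bibitem{DGL} A. Dolich, J. Goodrick, and D. Lippel.  Dp-minimality:
  basic facts and examples.  \emph{Notre Dame J. Form. Log.} 52, 2011.

\bibitem{vdD} L. van den Dries.  \emph{Tame Topology and O-minimal
  Structures}.  Cambridge University Press, 1998.

\bibitem{JSW} F. Jahnke, P. Simon, and E. Walsberg.  Dp-minimal valued
  fields.  \emph{J. Symb. Log.} 82, 2017.

\bibitem{J1} W. Johnson.  Dp-finite fields I: infinitesimals and
  positive characteristic.  arXiv preprint, 2019.

\bibitem{J2} W. Johnson.  Dp-finite fields II: the canonical topology
  and its relation to henselianity.  arXiv preprint, 2019.

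\bibitem{J4} W. Johnson.  Dp-finite fields IV: the rank 2 picture.
  arXiv preprint, 2020.

\bibitem{J5} W. Johnson.  Dp-finite fields V: topological fields of
  finite weight.  arXiv preprint, 2020.

\bibitem{J6} W. Johnson.  Dp-finite fields VI: the dp-finite Shelah
  conjecture.  arXiv:2005.13989, 2020.

\bibitem{Translating} W. Johnson.  Translating between NIP integral
  domains and topological fields.  arXiv:2504.10927, 2025.

\bibitem{KOU} I. Kaplan, A. Onshuus, and A. Usvyatsov.  Additivity of
  the dp-rank.  \emph{Trans. Amer. Math. Soc.} 365, 2013.

\bibitem{MS} C. Miller and P. Speissegger.  Expansions of the real
  line by open sets: o-minimality and open cores.  \emph{Fund. Math.}
  162, 1999.

\bibitem{OU} A. Onshuus and A. Usvyatsov.  On dp-minimality, strong
  dependence and weight.  \emph{J. Symb. Log.} 76, 2011.

\bibitem{OPP} M. Otero, Y. Peterzil, and A. Pillay.  On groups and
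  rings definable in o-minimal expansions of real closed fields.
  \emph{Bull. London Math. Soc.} 28, 1996.

\bibitem{Simon} P. Simon.  On dp-minimal ordered structures.
  \emph{J. Symb. Log.} 76, 2011.

\bibitem{Guide} P. Simon.  \emph{A Guide to NIP Theories}.  Lecture
  Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SW} P. Simon and E. Walsberg.  Dp and other minimalities.
  arXiv preprint, 2019.

\bibitem{Walsberg} E. Walsberg.  Externally definable quotients and
  NIP expansions of the real ordered additive group.  \emph{Trans.
  Amer. Math. Soc.} 375, 2022.

\end{thebibliography}

\end{document}
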